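\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\si}{\operatorname{si}}
\newcommand{\del}{\backslash}
\newcommand{\result}[2]{\par\bigskip\noindent{\bf #1.} {\it #2}\par\bigskip}
\newcommand{\claim}[2]{\par\medskip\noindent{\bf Claim #1.} {\it #2}\par\medskip}

\begin{document}
\title{A Diagonal Splitter Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Strong Splitter Theorem of Kingan and Lemos builds a $3$-connected matroid $M$ from a $3$-connected minor $N$ by steps that raise the rank by one and add at most three elements, followed by single-element extensions. A step with three elements adds a triad, but the theorem does not say how many such steps are needed. We determine this number to within one. In particular, if the ranks of $M$ and $N$ differ by $m$ and their coranks by $m^*$, then $\max\{m^*-m,0\}+1$ triad steps suffice. This follows from a self-dual theorem: $M$ can be built from $N$ through $3$-connected matroids so that at least $\min\{m,m^*\}-1$ steps add one extension element and one coextension element together, and every other step adds a single element. Both bounds are sharp, and neither needs a hypothesis on wheels or whirls. As an application, every $3$-connected matroid $M$ whose rank equals its corank, other than $U_{2,4}$ and $M(K_4)$, has elements $e$ and $f$ such that $M\del e/f$ is $3$-connected.
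\end{abstract}

\maketitle

\section{\bf Introduction}

We use the notation of Oxley [11]. The {\it connectivity function} of a matroid $M$ on $E$ is
$$\lambda(X)=r(X)+r(E-X)-r(M)=r(X)+r^*(X)-|X|.$$
A partition $(X,Y)$ of $E$ is a {\it $k$-separation} if $|X|,|Y|\ge k$ and $\lambda(X)<k$. We call $M$ {\it $3$-connected} if it has at least four elements and no $1$- or $2$-separation. Such a matroid is simple and cosimple. An {\it $N$-minor} is a minor isomorphic to $N$. When $M$ has an $N$-minor, we write
$$m=r(M)-r(N)\qquad\hbox{and}\qquad m^*=r^*(M)-r^*(N).$$
For an integer $x$, let $x^+=\max\{x,0\}$.

In 1966 Tutte [15] showed that wheels and whirls are the only $3$-connected matroids from which no element can be deleted or contracted without losing $3$-connectivity. Seymour [13] in 1980 and Tan [14] in 1981 showed that a chosen minor can be retained as well. Their result is the Splitter Theorem.

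\result{Theorem 1.1}{Let $N$ be a $3$-connected minor of a $3$-connected matroid $M$. If $N$ is a wheel, assume that $M$ has no larger wheel as a minor, and likewise for whirls. Then there are $3$-connected matroids $M_0\cong N,M_1,\dots,M_n=M$, each a single-element extension or coextension of the one before.}

Coullard and Oxley [6] weakened the hypothesis on wheels and whirls. Kingan and Lemos [9] strengthened the conclusion. Call a sequence $M_0\cong N,M_1,\dots,M_n=M$ of $3$-connected matroids, each a minor of the next, a {\it strong sequence} if
\begin{enumerate}
\item[(i)] for $1\le k\le m$, we have $r(M_k)=r(M_{k-1})+1$, and $E(M_k)-E(M_{k-1})$ has at most two elements or is a triad of $M_k$; and
\item[(ii)] for $k>m$, the matroid $M_k$ is a single-element extension of $M_{k-1}$.
\end{enumerate}
A step in (i) that adds three elements is a {\it triad step}. The Strong Splitter Theorem [9, Theorem 1.4] is the following.

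\result{Theorem 1.2}{Under the hypotheses of Theorem 1.1, there is a strong sequence from $N$ to $M$.}

Kingan applied this theorem to excluded-minor classes [7]. For graphs, she also gave a version in which the intermediate graphs have no deletable edges [8]. In other directions, Whittle [16] and Costalonga [5] found many elements whose contraction keeps an $N$-minor and, up to parallel pairs, $3$-connectivity. Brettell, Whittle and Williams [4], and Brettell, Semple and Toft [3], studied pairs of elements that can both be deleted or both be contracted. None of these results limits the number of triad steps.

Some triad steps are forced by counting. Let $\mu$ be the least value of $r^*(M')-r^*(N)$ over all $3$-connected spanning restrictions $M'$ of $M$ that have an $N$-minor. Clearly $\mu\le m^*$. The first $m$ steps of a strong sequence add at least $m+\mu$ elements, so at least $(\mu-m)^+$ of them are triad steps. Our main theorem says that this count is wrong by at most one.

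\result{Theorem 1.3}{Let $N$ be a $3$-connected minor of a $3$-connected matroid $M$. Then there is a strong sequence from $N$ to $M$ with at most $(\mu-m)^++1$ triad steps.}

Thus if $m^*\le m$, one triad step is enough, however large $M$ is. The bound is attained for every value of $(\mu-m)^+$. Unlike [8], we allow the intermediate matroids to have deletable elements.

We deduce Theorem 1.3 from a self-dual statement. A {\it chain} from $N$ to $M$ is a sequence $N_0\cong N,N_1,\dots,N_n=M$ of $3$-connected matroids in which each $N_{i-1}$ has the form $N_i\del e$, $N_i/f$ or $N_i\del e/f$. A step of the last form is {\it diagonal}, since it raises both rank and corank by one. No chain has more than $\min\{m,m^*\}$ diagonal steps.

\result{Theorem 1.4}{Let $N$ be a $3$-connected minor of a $3$-connected matroid $M$. Then there is a chain from $N$ to $M$ with at least $\min\{m,m^*\}-1$ diagonal steps.}

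This bound is also sharp. Kingan and Lemos describe Theorem 1.2 in terms of single-element steps as well, and that description is part (i) below. It can be achieved together with its dual and with a bound on every stretch of the sequence. A {\it run} is a maximal string of consecutive steps of the same kind.

\result{Corollary 1.5}{The sequence in Theorem 1.1 can be chosen so that all of the following hold.
\begin{enumerate}
\item[(i)] A run of extensions followed by a coextension has length at most two. If it has length two, the three new elements form a triad of the resulting matroid.
\item[(ii)] A run of coextensions followed by an extension has length at most two. If it has length two, the three new elements form a triangle of the resulting matroid.
\item[(iii)] In any string of consecutive steps, extensions outnumber coextensions by at most $(m^*-m)^++3$, and coextensions outnumber extensions by at most $(m-m^*)^++3$.
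\end{enumerate}}

We do not claim that the constant $3$ is best possible. Section 2 contains the proofs and the examples showing sharpness. In Section 3 we apply the method to strengthen Tutte's theorem.

\section{\bf Proof of the Diagonal Splitter Theorem}

We use the following known facts. In (F2)--(F5), $M$ is $3$-connected.
\begin{enumerate}
\item[(F1)] A simple matroid with a $3$-connected spanning restriction is $3$-connected. Dually, a single-element coextension of a $3$-connected matroid is $3$-connected unless the new element is a loop, a coloop, or in a series pair [11, 8.2.7].
\item[(F2)] If $\lambda(X),\lambda(Y)\le2$, and both $X\cup Y$ and its complement have at least two elements, then $\lambda(X\cap Y)\le 2$. This is immediate from submodularity.
\item[(F3)] If $|E(M)|\ge5$, $\{a,b,c\}$ is a triangle, and neither $M\del a$ nor $M\del b$ is $3$-connected, then some triad contains $a$ and exactly one of $b$ and $c$ (Tutte [15]; see [11, 8.7.7]).
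\item[(F4)] If $M\del e$ has a $2$-separation with at least three elements on each side, then $\si(M/e)$ has no $1$- or $2$-separation (Bixby [1]).
\item[(F5)] If $N$ is a $3$-connected minor of $M$ and $m\ge1$, then $\si(M/z)$ is $3$-connected with an $N$-minor for some $z$ (Whittle [16]; see [5, Theorem 1]).
\end{enumerate}

We start with three short lemmas. The second is a form of [9, Lemma 2.1] that specifies where the deleted element lies.

\result{Lemma 2.1}{If $T$ is a coindependent triangle of a matroid $H$ and $H/T$ is $3$-connected, then $H$ is $3$-connected.}

\noindent{\bf Proof.} Every circuit other than $T$ contains a circuit of $H/T$, so $H$ is simple. A cocircuit avoiding $T$ is a cocircuit of $H/T$. A cocircuit meeting $T$ has two elements in $T$ and one outside it. So $H$ is cosimple. Hence a $1$- or $2$-separation $(X,Y)$ of $H$ has $|X|,|Y|\ge3$. As $H/T$ is $3$-connected, we may assume that $|Y-T|\le1$. Then $Y$ spans $T$, so $\lambda(Y\cup T)\le1$. But $\lambda(T)=2$, and $\lambda(T\cup w)\ge3+3-4$ for all $w\notin T$. This is a contradiction. $\qed$

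\result{Lemma 2.2}{Let $H$ and $H'=H/f\del D$ be $3$-connected, with $r(H)=r(H')+1$ and $|D|\ge2$. Then either $H\del e$ is $3$-connected for some $e\in D$, or $|D|=2$ and $D\cup f$ is a triad of $H$.}

\noindent{\bf Proof.} By (F1), the first outcome holds if $H\del D'$ is $3$-connected for some non-empty $D'\subseteq D$. So we may assume that, in $H\del D$, the element $f$ is in a series pair $\{f,x\}$ or is a coloop.

In the first case, $(\{f,x\},E(H')-x)$ is the only $2$-separation of $H\del D$. Since $H$ is $3$-connected, some $d\in D$ is spanned by neither side. Then $H\del(D-d)$ is $3$-connected.

In the second case, $E(H)-\cl(E(H'))$ is a cocircuit containing $f$, and its rank is at least three. Choose an independent subset $T=\{f,d_1,d_2\}$ of it. By the dual of Lemma 2.1, $H|(E(H')\cup T)$ is $3$-connected. So the first outcome holds unless $D=\{d_1,d_2\}$, and then $T$ is a triad of $H$. $\qed$
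\bigskip

A {\it block} of a matroid is a set on which the restriction is isomorphic to $U_{2,4}$ or $M(K_4)$. A block $K$ has $|K|=2r(K)$.

\result{Lemma 2.3}{Let $K$ be a block of a $3$-connected matroid $H$ with $|E(H)-K|\ge2$. Then $K-v$ contains no cocircuit of $H$ for some $v\in K$, and for every $v\in K$ if $r(K)=2$. For each such $v$, every triangle of $K$ through $v$ contains an element $e\ne v$ such that $H\del e$ is $3$-connected.}

\noindent{\bf Proof.} We have $r^*(K)\ge|K|-r(K)+2$. So $K$ contains at most one cocircuit of $H$, and none if $r(K)=2$. This proves the first assertion.

Suppose the second fails for a triangle $\{v,a,b\}$. By (F3), some triad contains $a$ and exactly one of $b,v$, and some triad contains $b$ and exactly one of $a,v$. A triad meeting $K$ contains a cocircuit of $H|K$, and so lies in $K$. Hence the two triads are equal. This triad contains $a$ and $b$, so it lies in $K-v$, a contradiction. $\qed$
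\bigskip

From now on, $N$ is a $3$-connected minor of a $3$-connected matroid $M$ on $E$. A {\it removable pair} is a pair $(e,f)$ such that $M\del e/f$ is $3$-connected with an $N$-minor. An element is {\it heavy} if it lies in at least two triangles. If $z$ lies in exactly one triangle $\{z,a,b\}$, then $\si(M/z)\cong M\del a/z$. So when $M$ has no removable pair,
\begin{equation}\label{heavy}
\parbox{0.85\textwidth}{if $\si(M/z)$ is $3$-connected with an $N$-minor and $z$ is not heavy, then $M/z$ is $3$-connected.}
\end{equation}

An {\it $N$-flat} is a flat $F$ of rank $m$ such that $M/F$ has a restriction isomorphic to $N$. It is {\it protected} if $M/f$ fails to be $3$-connected whenever $f\in F$, and also whenever $f$ is in a triad whose other two elements lie in a triangle contained in $F$.

\result{Lemma 2.4}{Suppose $M$ has no removable pair, $m\ge1$, and $M\del e$ is $3$-connected with an $N$-minor for some $e$. Then $M$ has a protected $N$-flat.}

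\noindent{\bf Proof.} By (F5), there is an element $z$ such that $\si(M\del e/z)$ is $3$-connected with an $N$-minor. As $(e,z)$ is not removable, $z$ is in a triangle $T=\{z,a,b\}$. By (F1), $\si(M/z)$ is $3$-connected, so $z$ is heavy by \eqref{heavy}. We first show that
\begin{equation}\label{nomix}
\hbox{if $M/f$ is $3$-connected, then $f\ne z$ and $M/f/z$ has no $N$-minor.}
\end{equation}

Such an $f$ is in no triangle, so $f\ne z$ and $T$ is a triangle of $M/f$. Suppose $M/f/z$ has an $N$-minor. Then $|E|\ge7$. Also $M/f\del a$ and $M/f\del b$ have $N$-minors, so neither is $3$-connected. Apply (F3) to $M/f$, whose triads are triads of $M$. A triad containing $a$ and $b$ but not $z$ would give $\si(M/z)$ a cocircuit of size at most two. Hence $M$ has triads $\{z,a,c\}$ and $\{z,b,c'\}$ with $c,c'\notin T$.

If $c=c'$, then $r^*(T)=2$ and $\lambda(T)=1$, which is impossible. So $X=T\cup\{c,c'\}$ has five elements and corank at most three. By orthogonality, a second triangle through $z$ lies in $X$, so $r(X)\le3$. Then $\lambda(X)\le1$, a contradiction. This proves \eqref{nomix}.

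As $M/z$ has an $N$-minor, there is an $N$-flat $F$ containing $z$. By \eqref{nomix}, $M/f$ is not $3$-connected for any $f\in F$. Now suppose $f\notin F$, $M/f$ is $3$-connected, and $\{f,y,y'\}$ is a triad with $y,y'$ in a triangle contained in $F$. Since $f$ is in no triangle, each triangle meeting $\{y,y'\}$ contains both $y$ and $y'$. So neither is heavy, and $z\notin\{y,y'\}$. As $F-y'$ spans $F$, the matroid $M\del y'/y/z$ has an $N$-minor. It is isomorphic to $M\del y'/f/z$, because $y$ and $f$ are in series in $M\del y'$. This contradicts \eqref{nomix}. $\qed$
\bigskip

The next lemma is the heart of the proof. The idea of trading triangles against density goes back to Mader [10]. The treatment of $3$-separations adapts arguments of Whittle [16], of Oxley, Semple and Whittle [12], and of Brettell and Semple [2].

\result{Lemma 2.5}{Suppose $M$ has no removable pair and $F$ is a protected $N$-flat. Then $m^*\ge m$. If $m^*=m$, then $M/F\cong N$ and $M|F$ is a direct sum of blocks.}

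\noindent{\bf Proof.} By (F1), $\si(M/F)$ is $3$-connected. We call the parallel classes of $M/F$ {\it classes}. They partition $E-F$, and there are at least $|E(N)|\ge4$ of them. A set is {\it thin} if it meets at most one class.

A {\it pocket} is a non-empty thin set $Y$ such that $\lambda(Y)=2$ and $E-Y$ is a flat. Then $r(Y)\ge3$, and every triangle meeting $Y$ has at least two elements in $Y$. We say that $Y$ is a pocket {\it at} $z$ if $z\in\cl(Y)-Y$. In that case $z\in\cl(E-Y-z)$, since $\lambda(Y\cup z)\ge2$.

Suppose $\lambda(B)\le2$, $r(B)\ge3$ and $|E-B|\ge2$. Put $B^\circ=E-\cl(E-B)$. This set contains a cocircuit, so $2\le\lambda(B^\circ)\le\lambda(B)$. It follows that
\begin{equation}\label{trim}
\lambda(B^\circ)=2\quad\hbox{and}\quad\cl(B^\circ)=\cl(B).
\end{equation}
In particular, if $B$ is thin then $B^\circ$ is a pocket.

\claim{1}{If $z\in F$ is not heavy, then there is a pocket at $z$.}

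Since $F$ is protected, \eqref{heavy} shows that $\si(M/z)$ is not $3$-connected. As $M/z$ is connected, it has a $2$-separation $(B_1,B_2)$ with both sides of rank at least two. In $M$, each $B_i$ spans $z$, has rank at least three, and has $\lambda(B_i)=2$. In $M/F$, the set $B_1-F$ has connectivity at most one. Since $\si(M/F)$ is $3$-connected, one of $B_1-F$ and $B_2-F$ has rank at most one in $M/F$. So some $B_i$ is thin, and $B_i^\circ$ is a pocket at $z$. This proves Claim 1.
\medskip

To each flat $W\subsetneq F$ we assign a set $S\subseteq F-W$. If every element of $F-W$ is heavy, let $S=F-W$. Otherwise, choose a non-heavy $z\in F-W$ and a pocket $Y$ at $z$ so that $r(Y)$ is least over all such pairs, and let $S=(Y\cap F)-W$. In both cases,
\begin{equation}\label{two}
\hbox{a triangle in $F-W$ that meets $S$ has at least two elements in $S$.}
\end{equation}

\claim{2}{Every element of $S$ is heavy.}

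Suppose $y\in S$ is not heavy. Then $S$ comes from a pocket $Y$. Let $Y'$ be a pocket at $y$. No pocket at $y$ has rank less than $r(Y)$.

Assume first that $r(Y)\ge4$. We use the following observation:
\begin{equation}\label{line}
\parbox{0.85\textwidth}{if $P\subseteq Y-y$, $\lambda(P)\le2$, $\lambda(P\cup y)\le2$ and $y\in\cl(E-P-y)$, then $r(P\cup y)\le2$.}
\end{equation}
To see this, we may assume that $|P|\ge2$. Then $\lambda(P)=\lambda(P\cup y)=2$, so $y\in\cl(P)$. Also $r(P)<r(Y)$, because $E-P$ properly contains the flat $E-Y$. If $r(P)\ge3$, then $P^\circ$ is a pocket at $y$ of smaller rank than $Y$. So \eqref{line} holds.

Let $P=Y\cap Y'$ and $Q=Y-(Y'\cup y)$. At least two classes avoid $Y\cup Y'$. Applying (F2) to $Y$ and each of $Y'$ and $Y'\cup y$, we see that $P$ satisfies the hypotheses of \eqref{line}. So $r(P\cup y)\le2$. As $r(Y')\ge4$, this gives $|Y'-Y|\ge2$. We can therefore apply (F2) to $Y$ and each of $E-Y'$ and $E-Y'-y$. Since $y\in\cl(Y')$, the set $Q$ also satisfies the hypotheses of \eqref{line}. Thus $Y$ is covered by two lines through $y$, contrary to $r(Y)\ge4$.

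Hence $r(Y)=3$, and $Y$ is a cocircuit. Let $\Pi=\cl(Y)$, $B_1=Y'$ and $B_2=E-Y'-y$. Each $B_i$ spans $y$ and has $\lambda(B_i)=2$. Each has rank at least three, since $3\le r(Y')\le m+1\le r(M)-1$. Suppose $\Pi$ contains three lines through $y$. Then some $B_i$ meets two of them, and so spans $\Pi$. By \eqref{trim}, $B_{3-i}^\circ$ avoids $\Pi$ and spans $y$. This is impossible, because $E-Y$ is a flat avoiding $y$.

So $\Pi$ is the union of two lines through $y$. As $y$ is not heavy, $|\Pi|\le4$. Therefore $Y$ is a triad $\{y,y',b\}$, $\Pi=Y\cup z$, and we may label so that $L=\{y,y',z\}$ is a triangle. We have $L\subseteq F$, since $y,z\in F$. Now $(L,E-\Pi)$ is a $2$-separation of $M\del b$ with at least three elements on each side. Also $b$ is in no triangle, since such a triangle would lie in $\Pi$. By (F4), $M/b$ is $3$-connected. This contradicts the fact that $F$ is protected, and proves Claim 2.
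\medskip

For a flat $W\subseteq F$, define
$$\psi(W)=|W|-2r(W)+\sum_A\bigl(|A|-r_{M/W}(A)\bigr),$$
where the sum is over all classes $A$. If there are $c$ classes, then
\begin{equation}\label{ends}
\psi(\emptyset)\ge0\quad\hbox{and}\quad\psi(F)=|E|-c-2m\le|E|-|E(N)|-2m=m^*-m.
\end{equation}
If $s\in F-W$ and $W'=\cl(W\cup s)$, then
\begin{equation}\label{gain}
\psi(W')-\psi(W)=|W'-W|-2+\bigl|\{A:s\in\cl(W\cup A)\}\bigr|.
\end{equation}
This is at least $-1$. Say that $s$ is {\it attached} to $W$ if $s$ lies in a triangle that is not contained in $F-W$. Such a triangle either lies in $F$ and meets $W$, or has its other two elements in one class. So \eqref{gain} is non-negative when $s$ is attached to $W$.

\claim{3}{For each flat $W\subsetneq F$, there is a flat $W'$ with $W\subsetneq W'\subseteq F$ and $\psi(W')\ge\psi(W)$.}

If $S=\emptyset$, then $z\in\cl(Y)\subseteq\cl(W\cup A)$ for some class $A$, and we take $W'=\cl(W\cup z)$. So assume that $S\ne\emptyset$.

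Put $W_0=W$. Choose any $s_1\in S$, and let $W_1=\cl(W\cup s_1)$. As long as some $s_i\in S-W_{i-1}$ is attached to $W_{i-1}$, choose one and put $W_i=\cl(W_{i-1}\cup s_i)$. We call the resulting sequence $s_1,\dots,s_\ell$ a {\it growth}. Let $g_i=\psi(W_i)-\psi(W_{i-1})$ and $U=W_\ell-W_{\ell-1}$. Then $g_1\ge-1$, and $g_i\ge0$ for $i\ge2$.

A triangle $T\subseteq F$ that meets $S\cap W_\ell$ lies in $W_\ell$. This is clear if $T$ meets $W$. Otherwise $T$ has a second element in $S$ by \eqref{two}, and that element is in $W_\ell$ because the growth has stopped. As $W_{\ell-1}$ is a flat, we conclude that
\begin{equation}\label{last}
\hbox{a triangle in $F$ that meets $S\cap U$ lies in $W_\ell$ and has two or more elements in $U$.}
\end{equation}

Consider two triangles through the heavy element $s_\ell$. If both lie in $F$, then $|U|\ge3$. If exactly one does, then $|U|\ge2$ and a class is counted in \eqref{gain}. If neither does and they meet different classes, then two classes are counted. In these three cases $g_\ell\ge1$, and we take $W'=W_\ell$. In the remaining case both triangles lie in $A\cup s_\ell$ for one class $A$, so $A$ is dependent. Here $s_\ell$ is attached to $W$, and we take $W'=\cl(W\cup s_\ell)$. This proves Claim 3.
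\medskip

By Claim 3, $\psi(W)\le\psi(F)$ for every flat $W\subseteq F$. With \eqref{ends}, this gives $m^*\ge m$.

Assume from now on that $m^*=m$, so that $\psi$ is never positive. Let $W\subseteq F$ be a maximal flat, possibly empty, such that $M|W$ is a direct sum of blocks. Then $|W|=2r(W)$. So $\psi(W)=0$, and every class is independent in $M/W$. If $W=F$, then the classes are singletons and $c=|E(N)|$ by \eqref{ends}, so the lemma holds. Suppose then that $W\ne F$.

If $K\subseteq F-W$ were a block, then $\psi(\cl(W\cup K))\le0$ would force $W\cup K$ to be a flat of rank $r(W)+r(K)$. This contradicts the maximality of $W$. So $F-W$ contains no block.

\claim{4}{$S=\emptyset$.}

Suppose not. The classes are independent, so every growth has $g_\ell\ge1$. As $\sum g_i\le0$, every growth has $g_1=-1$, $g_\ell=1$, and all other $g_i$ equal to $0$. Any element of $S$ can start a growth, so none is attached to $W$. Thus every triangle meeting $S$ lies in $F-W$. As $F-W$ contains no block, no line with four or more points meets $S$.

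Take a growth and write $s=s_\ell$. By \eqref{gain} and \eqref{last}, $U$ is an independent set $\{s,t_1,t_2\}$, and there are triangles $\{s,t_1,u_1\}$ and $\{s,t_2,u_2\}$ with distinct $u_1,u_2\in W_{\ell-1}-W$. Since $|W_1-W|=1$, every growth has $\ell\ge3$.

Suppose $t_1\in S$. By \eqref{last}, a second triangle through $t_1$ has the form $\{t_1,t_2,u_3\}$ with $u_3\in W_{\ell-1}-W$. The elements $u_1,u_2,u_3$ lie in $\cl(U)\cap W_{\ell-1}$, a proper flat of a plane, so they are collinear. Then $U\cup\{u_1,u_2,u_3\}$ is a copy of $M(K_4)$ in $F-W$, a contradiction.

So, for every growth, $t_1,t_2\notin S$. Then $S$ comes from a pocket $Y$, and $u_1,u_2\in S$ by \eqref{two}. Moreover $t_1$ and $t_2$ lie in $G=\cl(Y)-Y$. They span $G$, because $r(G)\le\lambda(Y)=2$.

Start a new growth with $s,u_1$. Its second flat is $W\cup\{s,u_1,t_1\}$, since $g_1=-1$ and $g_2=0$. So we may take $u_2$ as its third term, and its third flat then contains $G$. The last step of any growth adds two elements of $G$. Hence this growth has length three, and its last step adds $\{u_2,t_2,t_3\}$ for some $t_3\in G$. By \eqref{two} and \eqref{last}, the second triangle through $u_2$ is $\{u_1,u_2,t_3\}$. As $t_1,t_2,t_3$ are collinear, $\{s,u_1,u_2,t_1,t_2,t_3\}$ is a copy of $M(K_4)$ in $F-W$. This contradiction proves Claim 4.
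\medskip

We now have a pocket $Y$ at some $z\in F-W$ with $Y\subseteq W\cup A$ for a class $A$. We finish by finding a removable pair. Let $X=E-Y$. As $z\in\cl(Y)-W$, there is an element $a\in Y\cap A$.

Since $A$ is independent in $M/W$, each element of $Y\cap A$ is a coloop of $M|Y$. If there were three of them, their complement in $E$ would have rank at most $r(X)+r(Y)-3=r(M)-1$. Then $A$ would contain a cocircuit, and $\si(M/F)$ would have a coloop. So $|Y\cap A|\le2$, and $Y$ meets a block $K$ of the direct sum $M|W$.

The triangles of $K$ through an element of $K\cap Y$ span $K$, so $K\subseteq\cl(Y)$. If $w\in K-Y$, then $\lambda_{M/\{z,w\}}(Y)=0$. This makes $Y\cap A$ a separator of the connected matroid $M/F$, a contradiction. So $K\subseteq Y$.

Next, $M/a\del e$ has an $N$-minor for every $e\in K$. Indeed, the connected matroid $M/z$ is the $2$-sum of matroids $M_X$ on $(X-z)\cup p$ and $M_Y$ on $Y\cup p$. A copy of $N$ in $M/F$ uses at most one element of $Y$, so $M_X$ has an $N$-minor. In $M_Y/a\del e$, the basepoint $p$ is not a loop, as $a\notin\cl(X)$. It is not a coloop, as $e\in\cl(K-e)$. So $M/z/a\del e$ has a minor isomorphic to $M_X$.

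The partition $(X,Y-a)$ is a $2$-separation of $M\del a$ with at least three elements on each side. By (F4), $\si(M/a)$ is $3$-connected. A triangle through $a$ lies in $\cl(Y)\subseteq F\cup A$. As $A$ is independent in $M/W$, it has the form $\{a,a',w\}$ with $a'\in A$ and $w\in F-W$. Then $w\notin Y$, so $a'$ is the other element of $Y\cap A$. The line through $a$ and $a'$ meets $F$ at most once, so $a$ is not heavy.

By \eqref{heavy}, $M/a$ is $3$-connected. As $a\notin F$, the set $K$ is a block of $M/a$. Lemma 2.3 now gives $e\in K$ such that $(e,a)$ is a removable pair. This is the required contradiction. $\qed$

\result{Lemma 2.6}{Suppose $M$ has no removable pair and $m\ge1$. Let $F$ be an $N$-flat such that $M/F\cong N$ and $M|F$ is a direct sum of blocks. Then there is a chain from $N$ to $M$ with $m-1$ diagonal steps.}

\noindent{\bf Proof.} Identify $N$ with $M/F$, and let $K_1,\dots,K_n$ be the blocks of the direct sum. Let $K$ be one of them. Let $L$ be a point of $K$ if $r(K)=2$, and a triangle of $K$ if $r(K)=3$. We first show that
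\begin{equation}\label{cocirc}
\hbox{$(K-L)\cup x$ is not a cocircuit of $M$ for any $x\notin K$.}
\end{equation}

Suppose it is. By orthogonality, $x\notin F$. For $c\in K-L$, let $N_c$ be obtained from $M/((F-K)\cup L)$ by deleting all of the parallel class $K-L$ except $c$. Then $\{c,x\}$ is a series pair of $N_c$, so $N_c/x\cong N_c/c=N$. It follows that $M/x\del e$ has an $N$-minor for every $e\in K-L$, and also for every $e\in L$ when $L$ is a triangle.

If $M/x$ had a $2$-separation, both sides would span $x$ in $M$. Since $N$ is simple, each side would contain two elements of $E(N)-x$, giving a $2$-separation of $N_c/x$. So $M/x$ is $3$-connected, and $K$ is a block of it. Lemma 2.3 gives $e\in K$ such that $M/x\del e$ is $3$-connected, with $e\notin L$ when $L$ is a point. Then $(e,x)$ is removable. This contradiction proves \eqref{cocirc}.

Let $Z=K_1\cup\dots\cup K_j$ and $H_j=M/Z$, for $0\le j\le n$. A $1$- or $2$-separation of $H_j$ has a side $Y$ with at most one element outside $F$. Then $r(Y\cup Z)=r(Y)+r(Z)$, so $\lambda_M(Y)=\lambda_{H_j}(Y)$, which is impossible. Thus each $H_j$ is $3$-connected.

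Fix $j\ge1$, and write $H=H_{j-1}$ and $K=K_j$. By Lemma 2.3, there are $v\in K$ and a triangle $\{v,a,b\}$ of $K$ such that $K-v$ contains no cocircuit of $H$ and $H\del a$ is $3$-connected. Let $L=\{v\}$ if $r(K)=2$, and $L=\{v,a,b\}$ if $r(K)=3$. Obtain $H''$ from $H/L$ by deleting all of $K-L$ except one element $c\ne a$. Then $H''/c=H_j$. In $H''$, the element $c$ is not a loop, is not a coloop by the choice of $v$, and is in no series pair by \eqref{cocirc}. So $H''$ is $3$-connected. If $r(K)=2$, we use the sequence
$$H,\quad H\del a,\quad H'',\quad H_j.$$

If $r(K)=3$, let $a'\notin\{v,c\}$ lie in the other triangle of $K$ through $v$, and put $H'=H/v\del\{a,a'\}$. The three remaining elements of $K$ form a triangle $T$ of $H'$ with $H'/T=H_j$. This triangle is coindependent by the choice of $v$, so $H'$ is $3$-connected by Lemma 2.1. We use the sequence
$$H,\quad H\del a,\quad H',\quad H'',\quad H_j.$$

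Each sequence consists of a deletion, $r(K)-1$ diagonal steps, and a contraction. Concatenate them and omit $H_1,\dots,H_{n-1}$. Each omission joins a contraction and a deletion into one diagonal step. Read in reverse, the result is a chain with $(m-n)+(n-1)$ diagonal steps. $\qed$
\bigskip

\noindent{\bf Proof of Theorem 1.4.} We use induction on $|E|$, and may assume that $M\not\cong N$. If $(e,f)$ is a removable pair, apply the induction hypothesis to $M\del e/f$. So assume there is no removable pair.

Then $M$ is not a wheel or a whirl. If $N$ is a wheel or a whirl, apply Theorem 1.1 to the largest minor of $M$ of the same kind; otherwise apply it to $N$. We obtain an element $e$ such that $M\del e$ or $M/e$ is $3$-connected with an $N$-minor. By duality we may assume the former.

If $m=0$ or $m^*>m$, then deleting $e$ does not change $\min\{m,m^*\}$, and we apply the induction hypothesis to $M\del e$. Otherwise $m\ge1$ and $m^*\le m$. By Lemmas 2.4 and 2.5, $m^*=m$ and Lemma 2.6 applies. It gives the required chain. $\qed$
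\bigskip

\noindent{\bf Proof of Theorem 1.3.} Let $M'$ be a $3$-connected spanning restriction of $M$ with an $N$-minor and with $r^*(M')-r^*(N)=\mu$. By Theorem 1.4, there is a chain from $N$ to $M'$ in which at most $(\mu-m)^++1$ steps are single-element extensions. Let $M_k$ be its first member of rank $r(N)+k$. By the choice of $M'$, we have $M_m=M'$. Writing $d_k=|E(M_k)|-|E(M_{k-1})|$, we get
\begin{equation}\label{excess}
\sum_{k=1}^m(d_k-2)^+\le(\mu-m)^++1.
\end{equation}

Consider all sequences $M_0\cong N,\dots,M_m=M'$ of $3$-connected matroids, each a minor of the next, with $r(M_k)=r(N)+k$, that satisfy \eqref{excess}. Choose one that minimizes $\sum|E(M_k)|$. Suppose $d_k\ge3$ and $E(M_k)-E(M_{k-1})$ is not a triad of $M_k$. By Lemma 2.2, some $M_k\del e$ is $3$-connected and has $M_{k-1}$ as a minor. The choice of $M'$ gives $k<m$. Replacing $M_k$ by $M_k\del e$ lowers $(d_k-2)^+$ by one and raises $(d_{k+1}-2)^+$ by at most one. This contradicts minimality.

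So each step with $d_k\ge3$ is a triad step, and \eqref{excess} bounds the number of these. Finally, restore the elements of $E-E(M')$ one at a time. By (F1), this completes a strong sequence. $\qed$
\bigskip

\noindent{\bf Proof of Corollary 1.5.} Take a chain given by Theorem 1.4. If one of its members is a wheel or a whirl, then its $3$-connected minor $N$ is of the same kind, so $M$ has no larger minor of that kind. Hence Theorem 1.1 applies to each diagonal step. After relabelling, it splits that step into an extension and a coextension, in some order.

The chain has at most $(m^*-m)^++1$ non-diagonal extensions and at most $(m-m^*)^++1$ non-diagonal coextensions. A string of consecutive steps cuts at most two diagonal steps in half. So the refined sequence satisfies (iii).

Among the sequences that satisfy (iii), choose one whose list of run lengths is lexicographically least. Suppose (i) fails for a run of extensions by a set $D$, followed by a coextension that produces $H$. Then $|D|\ge2$, and Lemma 2.2 gives $e\in D$ with $H\del e$ $3$-connected. Instead, extend by the elements of $D-e$, coextend to $H\del e$, and then extend by $e$. All these matroids are $3$-connected by (F1), and the list of run lengths has decreased.

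Condition (iii) bounds the rises and falls of $r^*-r$ along the sequence. Our change alters this function in just one place, lowering it to the value it has two places earlier. So every new rise or fall is at most one or is no larger than an old one. Thus (iii) still holds, a contradiction. This proves (i), and the dual argument proves (ii) for the same sequence. $\qed$
\bigskip

We close this section with the examples promised in the introduction. In both, $N=M(K_{p,p})$ and $M=M(\Gamma)$ for a $3$-connected graph $\Gamma$. By Whitney's theorem [11], an $N$-minor of $M$ comes from a $K_{p,p}$-minor of $\Gamma$. This consists of $2p$ disjoint connected {\it branch sets}, each of which has at least $p$ neighbours. Vertices and edges that come from the original $K_{p,p}$ are called {\it old}.

\medskip
\noindent{\bf Example 2.7.} Let $m\ge3$ and $p>2m$. Add to $K_{p,p}$ a cycle on $m$ new vertices, and join these to distinct vertices of one colour class. Then $\mu\le m^*=m$.

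A set of new vertices has fewer than $p$ neighbours, so each branch set contains exactly one old vertex. The vertices of the other colour class are then singleton branch sets, so every $K_{p,p}$-minor uses all the old edges. A $3$-connected minor of $\Gamma$ with $2p+1$ vertices and a $K_{p,p}$-minor therefore has all $p^2$ old edges and at least three more. Hence every strong sequence begins with a triad step, and every chain begins with a single-element extension. So Theorem 1.4 is sharp, and Theorem 1.3 is sharp when $(\mu-m)^+=0$.

\medskip
\noindent{\bf Example 2.8.} Let $j\ge1$, $\ell=j+4$ and $p=3(\ell+3)$. Split one vertex of $K_{p,p}$ into non-adjacent vertices $a_1,a_2,a_3$, each keeping a third of its edges. Add $\ell$ vertices adjacent to exactly $a_1,a_2,a_3$, and let $R$ consist of these $\ell+3$ vertices. Then $m=\ell+2$ and $m^*=2\ell-2$.

Only $2p-1$ vertices lie outside $R$, so some branch set lies in $R$. To have $p$ neighbours, it must contain $a_1$, $a_2$ and $a_3$. The other branch sets are then the single vertices outside $R$, and all old edges are used. A $3$-connected spanning subgraph must also keep every edge at a vertex of degree three. Hence $\mu=m^*$ and $\mu-m=j$.

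A simple minor of $\Gamma$ with $2p+1$ vertices and a $K_{p,p}$-minor has just two vertices formed from $R$, and so has at most $p^2+1$ edges. Thus the first step of every strong sequence adds only one element. If there are $t$ triad steps, then $m+\mu\le1+2(m-1)+t$, so $t\ge j+1$.

\section{\bf An application of the Diagonal Splitter Theorem}

Example 2.7 shows that one diagonal step can be lost when the minor $N$ is prescribed. In this section we show that none is lost when it is not. By Tutte's theorem, every $3$-connected matroid has $U_{2,4}$ or $M(K_4)$ as a minor. Each of these two matroids is self-dual.

\result{Theorem 3.1}{Let $M$ be a $3$-connected matroid with $r(M)=r^*(M)$, other than $U_{2,4}$ and $M(K_4)$. Then $M\del e/f$ is $3$-connected for some elements $e$ and $f$.}

\noindent{\bf Proof.} Suppose not. Then $M$ has no removable pair with respect to any $3$-connected minor. Let $N$ be a minor isomorphic to $U_{2,4}$ or $M(K_4)$, so that $m=m^*\ge1$. As in the proof of Theorem 1.4, we may assume by duality that some $M\del e$ is $3$-connected with an $N$-minor. By Lemmas 2.4 and 2.5, $M$ has a flat $K$ that is a block, with $|E-K|\ge4$.

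No contraction $M/f$ is $3$-connected. This is clear if $f\in K$. If $f\notin K$, then $K$ is a block of $M/f$, and Lemma 2.3 would give the required $e$.

Now put $N'=M|K$, and let $F'$ be the closure in $M$ of a basis of $M/K$. Then $F'$ is an $N'$-flat, and it is protected by the previous paragraph. Since $r(N')=r^*(N')$, Lemma 2.5 gives $M/F'\cong N'$. So $(F',K)$ partitions $E$ and $r(F')+r(K)=r(M)$. Thus $M$ is disconnected, a contradiction. $\qed$

\result{Theorem 3.2}{For every $3$-connected matroid $M$, there is a chain from $U_{2,4}$ or $M(K_4)$ to $M$ in which all but exactly $|r(M)-r^*(M)|$ steps are diagonal. The other steps are all extensions if $r^*(M)>r(M)$, and all coextensions if $r(M)>r^*(M)$.}

\noindent{\bf Proof.} We use induction on $|E|$. The result is trivial for $U_{2,4}$ and $M(K_4)$, and it follows by induction if some $M\del e/f$ is $3$-connected. So, by Theorem 3.1 and duality, we may assume that there is no such pair and that $r^*(M)>r(M)$.

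Let $N$ be a minor isomorphic to $U_{2,4}$ or $M(K_4)$. Then $m^*>m$. As in the proof of Theorem 1.4, some $M\del e$ or $M/e$ is $3$-connected with an $N$-minor. In the second case, the duals of Lemmas 2.4 and 2.5 would give $m\ge m^*$. So the first case holds, and we apply the induction hypothesis to $M\del e$. $\qed$
\bigskip

In particular, a $3$-connected matroid with $|E(M)|\le2r(M)$ has a strong sequence from $U_{2,4}$ or $M(K_4)$ with no triad step. For graphs this reads as follows.

\result{Corollary 3.3}{Let $G$ be a simple $3$-connected graph with $n$ vertices and at most $2n-2$ edges. Then there are simple $3$-connected graphs $G_4\cong K_4,G_5,\dots,G_n=G$, each a minor of the next, such that each step adds one vertex and at most two edges. $\qed$}

\noindent{\bf References}
\bigskip

\begin{enumerate}
\item R. E. Bixby (1982). A simple theorem on 3-connectivity. {\it Linear Algebra and its Applications} {\bf 45}, 123--126.

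\item N. Brettell and C. Semple (2014). A splitter theorem relative to a fixed basis. {\it Annals of Combinatorics} {\bf 18}, 1--20.

\item N. Brettell, C. Semple and G. Toft (2024). Detachable pairs in 3-connected matroids and simple 3-connected graphs. arXiv:2409.13834.

\item N. Brettell, G. Whittle and A. Williams (2020--2022). $N$-detachable pairs in 3-connected matroids I, II, III. {\it Journal of Combinatorial Theory Series B}.

\item J. P. Costalonga (2014). A splitter theorem on 3-connected matroids. arXiv:1405.6454.

\item C. R. Coullard and J. G. Oxley (1992). Extensions of Tutte's wheels-and-whirls theorem. {\it Journal of Combinatorial Theory Series B} {\bf 56}, 130--140.

\item S. R. Kingan (2014). Applications of the Strong Splitter Theorem: decomposition results. arXiv:1408.2377.

\item S. R. Kingan (2018). Deletable edges in 3-connected graphs and their applications. arXiv:1802.02660.

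\item S. R. Kingan and M. Lemos (2014). Strong Splitter Theorem. {\it Annals of Combinatorics} {\bf 18}, 111--116. Numbering follows arXiv:1201.4427.

\item W. Mader (1968). Homomorphies\"atze f\"ur Graphen. {\it Mathematische Annalen} {\bf 178}, 154--168.

\item J. G. Oxley (2011). {\it Matroid Theory}, second edition. Oxford University Press, New York.

\item J. Oxley, C. Semple and G. Whittle (2008). Maintaining 3-connectivity relative to a fixed basis. {\it Advances in Applied Mathematics} {\bf 41}, 1--9.

\item P. D. Seymour (1980). Decomposition of regular matroids. {\it Journal of Combinatorial Theory Series B} {\bf 28}, 305--359.

\item J. J.-M. Tan (1981). {\it Matroid 3-connectivity}. Ph.D. thesis, Carleton University.

\item W. T. Tutte (1966). Connectivity in matroids. {\it Canadian Journal of Mathematics} {\bf 18}, 1301--1324.

\item G. Whittle (1999). Stabilizers of classes of representable matroids. {\it Journal of Combinatorial Theory Series B} {\bf 77}, 39--72.
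\end{enumerate}

\end{document}
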